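# The Least Decoherence Attainable in a Laboratory Outside a Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** An experimentalist, Alice, holds a particle in a spatial superposition outside a black hole and is told at time $t_c$ to save as much of its coherence as she can. Danielson, Kudler-Flam, Satishchandran and Wald found her best strategy assuming that she controls the radiation on the horizon perfectly, that she uses coherent states, that nothing is radiated to infinity, and that the Unruh vacuum may be replaced by the Hartle-Hawking vacuum. We solve the problem for a massless scalar field without these assumptions. The black hole may be any subextremal Kerr black hole, the laboratory may be arbitrarily small, and Alice may perform any quantum operation in it. In the Hartle-Hawking vacuum of Schwarzschild spacetime, the minimal number of entangling quanta is the integrated square of a causal half derivative of the radiation on the horizon and at null infinity. In the Unruh vacuum we obtain an exact, geometrically convergent formula, together with sharp bounds whose constants are fixed by the greybody factors. In that vacuum the earlier protocol is in general not optimal, and the earlier minimum can be beaten by a factor that we determine exactly. No operation after $t_c$, however, changes the leading decoherence of a static superposition held for a long time.

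## I. Introduction

A body that carries charge or mass cannot be separated from its long-range field. When the body is placed in a spatial superposition, the two components source different fields, and any part of the difference that escapes as radiation records which path was taken. In flat spacetime this record can be made as faint as one likes by moving the body slowly. Danielson, Satishchandran and Wald showed that this remedy fails near a black hole [1,2] (see also [3,4]). Suppose that Alice splits a particle according to its spin, holds the components apart for a time $T$, and recombines them. If $|\psi_1\rangle$ and $|\psi_2\rangle$ are the resulting states of the field, the decoherence is
$$1-|\langle\psi_1|\psi_2\rangle|=1-e^{-N/2},\tag{1}$$
where $N$ is the expected number of entangling quanta. Soft radiation through the horizon makes $N$ grow linearly in $T$.

Danielson, Kudler-Flam, Satishchandran and Wald [5] asked how much of this loss is already beyond repair at an intermediate time $t_c$. They fixed the radiation up to the corresponding cut of the horizon and minimized $N$ over its continuations. The best continuation is the reflection of the radiation about the cut, filtered by $\operatorname{sech}(\pi\omega/\kappa)$, where $\kappa$ is the surface gravity and $\omega$ is the frequency of boosts about the cut. Danielson and Satishchandran [6] have since related this minimum to the information available behind the horizon, and have computed distinguishability measures for general coherent states on a cut. For a single pair of modes, it is also known that no unitary improves on the coherent continuation [7,8].

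These calculations concern the vacuum on the horizon alone, and three further assumptions are needed to apply them to a laboratory outside a black hole. Alice must be able to produce any desired radiation on the horizon. She must radiate nothing to infinity while doing so. Finally, the Unruh vacuum must look like the Hartle-Hawking vacuum on the horizon. The last two assumptions are justified in [5] for slow processes. But the optimal continuation is not slow: it varies on the time scale $1/\kappa$ and generically begins with infinite slope. A rotating black hole, moreover, has no Hartle-Hawking vacuum [9].

Our aim is to find the minimum for the laboratory itself. Let $\mathcal H$ be the event horizon and $\mathcal I$ future null infinity, and let $s$ denote Killing time along their generators. The entangling radiation is a pair $f=(f_{\mathcal H},f_{\mathcal I})$ of functions on these surfaces. The boundary of the future of the laboratory at time $t_c$ defines a cut of each surface. We introduce the causal half derivative
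$$(D_\kappa f)(s)=\sqrt{\frac{\kappa}{\pi}}\int_{-\infty}^{s}\frac{\partial_{s'}f(s')\,ds'}{\sqrt{1-e^{-\kappa(s-s')}}},\tag{2}$$
and write $D_0$ for its limit as $\kappa\to0$. On $L^2(\mathcal H)\oplus L^2(\mathcal I)$, let $P$ be the projection onto functions supported before the cuts. We set
$$x=Df=(D_\kappa f_{\mathcal H},\,D_0f_{\mathcal I}),\qquad p=Px,\qquad \|p\|^2=N_{\mathcal H}+N_{\mathcal I}.\tag{3}$$
The horizon term $N_{\mathcal H}$ turns out to be the minimum found in [5].

Our main result is that, in the Unruh vacuum of any subextremal Kerr black hole, the supremum of the coherence over all operations in the laboratory after $t_c$ is $e^{-N_{\min}/2}$, where
$$N_{\min}=\big\langle p,\,(PA^{-1}P)^{-1}p\big\rangle .\tag{4}$$
Here $A$ acts on each mode $(\omega,\ell,m)$ as an explicit $2\times2$ matrix built from the reflection and transmission amplitudes, and the outer inverse is taken on the range of $P$.

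To state the consequences, let $\Omega$ be the angular velocity of the horizon, let $k=\omega-m\Omega$, and let $\gamma_{\omega\ell m}$ be the greybody factor. Define $\chi$ and $\bar n$ by
$$\sinh^2\frac{\chi}{2}=\sup_{\omega>0,\ell,m}\frac{\gamma_{\omega\ell m}}{e^{4\pi k/\kappa}-1},\qquad \bar n=\sup_{\omega>0,\ell,m}\frac{\gamma_{\omega\ell m}}{e^{2\pi k/\kappa}-1}.\tag{5}$$
Thus $\bar n$ is the largest occupation number in the Hawking radiation. We will show that both are finite and that
$$e^{-\chi}\le\frac{N_{\min}}{N_{\mathcal H}+N_{\mathcal I}}\le e^{\chi},\qquad N_{\min}\ge\frac{N_{\mathcal H}}{1+2\bar n}.\tag{6}$$
All three constants are sharp, for every laboratory. In particular, there are experiments in which Alice can retain more coherence than the horizon formula allows.

The derivation draws on the fidelity theory of Gaussian states [7], Wiener's method of causal factorization [10], the timelike tube theorem [11], and the scattering theory of Dafermos, Rodnianski and Shlapentokh-Rothman [12,13]. We claim no novelty for the value of the optimum on the horizon alone.

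Section II reduces the problem to a classical minimization and solves it on a single null surface. Section III determines what radiation a laboratory can produce. Section IV expresses the Unruh vacuum in terms of that radiation. In Sec. V we derive Eqs. (4) and (6) and their consequences, and in Sec. VI we discuss their scope.

## II. Optimal Purification on a Null Surface

As in [5], we work with a real, massless scalar field $\Phi$ on a fixed background. The components of the particle act as smooth classical sources $j_1$ and $j_2$. After subtracting the retarded solution of $j_1$ from $\Phi$, only $j=j_2-j_1$ matters. We complete the protocol given for $t\le t_c$ by an arbitrary smooth recombination, so that $j$ has compact support. Whatever Alice does instead is counted as part of her later operation.

The initial state $|0\rangle$ is quasifree, so it can be represented as the vacuum of a Fock space [9]. There is a real-linear map $j\mapsto h_j$ into the one-particle space such that
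$$e^{i\Phi(j)}=W(h_j),\qquad W(h)=e^{a^\dagger(h)-a(h)},\qquad N[j]:=\|h_j\|^2=\langle\Phi(j)^2\rangle .\tag{7}$$
Up to phases, $|\psi_1\rangle=|0\rangle$ and $|\psi_2\rangle=W(h_j)|0\rangle$.

Let $\mathcal O$ be the open region occupied by the laboratory for $t>t_c$. Let $\mathfrak A$ be the von Neumann algebra generated by the $W(h_{j'})$ with $j'\in C_c^\infty(\mathcal O)$. An operation in the laboratory has Kraus operators $E_n$, with $\sum_nE_n^\dagger E_n=1$, which are $2\times2$ spin matrices with entries in $\mathfrak A$. This allows ancillas, non-Gaussian couplings, measurements and feedback.

We measure coherence by the coefficient with which the initial off-diagonal element of the spin density matrix appears in the final one, so that Alice gains nothing by preparing the spin afresh. This coefficient is $\langle\psi_1|b|\psi_2\rangle$, with
$$b=\sum_n (E_n^{\uparrow\uparrow})^\dagger E_n^{\downarrow\downarrow}\in\mathfrak A .$$
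The Cauchy-Schwarz inequality gives $\|b\|\le1$.

We first show that classical sources are as good as any operation:
$$\sup_{b}|\langle\psi_1|b|\psi_2\rangle|=e^{-N_{\min}/2},\qquad N_{\min}=\inf_{j'\in C_c^\infty(\mathcal O)}N[j+j'].\tag{8}$$
For finitely many modes this is the known fidelity of displaced Gaussian states [7]. The following argument needs no mode decomposition.

Adding the source $j'$ in one branch gives coherence $e^{-N[j+j']/2}$, so only the upper bound needs proof. Write $h_j=h_\parallel+h_\perp$, where $h_\parallel$ lies in the closed real span of the $h_{j'}$ and $\operatorname{Re}\langle h_\perp,h_{j'}\rangle=0$ for all $j'$. Then $\|h_\perp\|^2=N_{\min}$. The unitary $W(h_\parallel)$ belongs to $\mathfrak A$ and can be absorbed into $b$.

By the Weyl relations, the spectral projections of $Z=a(h_\perp)+a^\dagger(h_\perp)$ commute with $\mathfrak A$. Also $W(h_\perp)|0\rangle=e^{-N_{\min}}e^{Z}|0\rangle$. Therefore
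$$|\langle0|bW(h_\perp)|0\rangle|=e^{-N_{\min}}\,|\langle0|e^{Z/2}\,b\,e^{Z/2}|0\rangle|\le e^{-N_{\min}}\langle0|e^Z|0\rangle=e^{-N_{\min}/2},$$
which proves Eq. (8).

We next solve the classical problem on a single horizon, in a form that can later be coupled to null infinity. By Euler's beta integral, $D_\kappa$ multiplies $e^{-iks}$ by
$$d_\kappa(k)=\sqrt\kappa\,\frac{\Gamma(1-ik/\kappa)}{\Gamma(\frac12-ik/\kappa)},\qquad |d_\kappa(k)|^2=k\coth\frac{\pi k}{\kappa}.\tag{9}$$
Similarly, $d_0(k)=(-ik)^{1/2}$. Hence $\|D_\kappa f\|^2$ is the squared Klein-Gordon norm of the positive affine frequency part of $f$, which is the quantity minimized in [5].

Since $D_\kappa$ is causal, changing $f$ after a cut does not change $D_\kappa f$ before it. After the cut, on the other hand, $D_\kappa f$ can be made essentially arbitrary. If $\mathcal S_>$ is the open part of the surface after the cut, then
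$$D_\kappa\,C_c^\infty(\mathcal S_>)\ \text{ is dense in }\ L^2(\mathcal S_>)\qquad(\kappa\ge0).\tag{10}$$
To see this, note that the substitution $V=e^{\kappa s}$ turns $D_\kappa f$ into $\sqrt{\kappa V}$ times $D_0f$, taken with respect to $V$. The prefactor is the square root of the Jacobian, so it suffices to treat $D_0$.

Let $y\in C_c^\infty(\mathcal S_>)$ have zero integral along each generator. Such functions are dense, since the integral can be cancelled by a long, low bump at late times. Abel's formula solves $D_0g=y$ by
$$g(V)=\frac1{\sqrt\pi}\int_{-\infty}^V\frac{y(V')\,dV'}{\sqrt{V-V'}} .$$
This $g$ is smooth and supported in $\mathcal S_>$, and both $g$ and $\partial_Vg$ are $O(V^{-3/2})$. Because $\|D_0g\|^2\le\|g\|\,\|\partial_Vg\|$, we may cut $g$ off at large $V$ with arbitrarily small error. This proves Eq. (10).

The optimal continuation is therefore the one for which $D_\kappa f$ vanishes after the cut, and the minimum is $N_{\mathcal H}=\|PD_\kappa f\|^2$. This holds whether or not $f$ vanishes on the cut. If the cut is at $V=V_c$, the continuation is
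$$g(V)=\frac1\pi\int_{-\infty}^{V_c}\sqrt{\frac{V-V_c}{V_c-V'}}\;\frac{f(V')\,dV'}{V-V'} .\tag{11}$$
Indeed, this integral reproduces each Abel kernel $(V-V_0)_+^{-1/2}$ with $V_0<V_c$. Equation (11) is the continuation of [5], written in affine time.

## III. Controlling the Radiation from a Laboratory

Consider now the exterior of a Kerr black hole with $|a|<M$. The laboratory is an open world tube whose cross-section has compact closure in the exterior. It is invariant under a Killing field $\xi=\partial_t+\Omega_A\partial_\phi$ that is timelike on the tube. It may thus be static or in circular motion, and it may be as small as we please.

For a smooth source $j$ of compact support in the exterior, let $f_j$ consist of the retarded solution on $\mathcal H$ and the limit of $r$ times that solution on $\mathcal I$. We use the measure $ds\,dA$ on $\mathcal H$, whose generator is $K=\partial_t+\Omega\partial_\phi$. On $\mathcal I$ we use $ds$ times the measure of the unit sphere.

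By Price's law [14], $f_j$ and its Killing derivatives decay at least as fast as $s^{-2}$, with constants controlled by finitely many derivatives of $j$. So $j\mapsto Df_j$ is a continuous map into $L^2=L^2(\mathcal H)\oplus L^2(\mathcal I)$.

From now on $\mathcal S_>$ is the part of $\mathcal H\cup\mathcal I$ in the chronological future $I^+(\mathcal O)$, and $Q=1-P$ is the projection onto $L^2(\mathcal S_>)$. We will prove that
$$\{Df_j:\ j\in C_c^\infty(\mathcal O)\}\ \text{ is a dense subspace of }\ QL^2 .\tag{12}$$
In other words, Alice can control the radiation on the horizon and at infinity independently, to any accuracy, everywhere that causality permits. That these vectors lie in $QL^2$ follows from the causality of the retarded solution and of $D$. We prove density in three steps.

The first step is to show that the closure in Eq. (12) is unchanged if we allow sources anywhere in the exterior part of $I^+(\mathcal O)$. We use the standard duality between control and unique continuation [15]. Suppose that $y\in L^2$ is orthogonal to all the vectors in Eq. (12). Then $\psi(j)=\langle y,Df_j\rangle$ is a distribution on the exterior that vanishes on $\mathcal O$. It solves the wave equation, because a source $\Box h$ with $h$ of compact support does not radiate. We must show that $\psi$ vanishes near any exterior point $q\in I^+(\mathcal O)$.

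The timelike tube theorem [11] states the following for an analytic spacetime. If a distributional solution vanishes near a timelike curve, then it vanishes near every curve obtained from it by deformation through timelike curves with fixed endpoints.

To apply it, let $\zeta:[0,1]\to$ exterior be a future-directed timelike curve that starts in $\mathcal O$ and has $q$ as an interior point. Choose a vector field $X=\partial_t+\varpi(r,\theta)\partial_\phi$ that is timelike throughout the exterior and equals $\xi$ at $\zeta(0)$. This is possible because the allowed values of $\varpi$ form a nonempty open interval at each point. The flow $\Theta_\tau$ of $X$ preserves $r$ and $\theta$. In a stationary, axisymmetric Riemannian metric, its derivative is bounded along $\zeta$ by $C(1+\tau)$.

Put $\eta(\tau)=1-\epsilon\ln(1+\tau)$, and let $\tau_*$ be the zero of $\eta$. For $0\le\lambda\le1$, consider the curve that follows $\zeta$ up to $\zeta(\lambda)$ and then continues along
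$$\tau\mapsto\Theta_\tau\big(\zeta(\lambda\eta(\tau))\big),\qquad 0\le\tau\le\tau_* .$$
The tangent to the second piece differs from $X$ by at most $C'(1+\tau)|\eta'(\tau)|=C'\epsilon$, so it is timelike for small $\epsilon$. All these curves run from $\zeta(0)$ to $\Theta_{\tau_*}(\zeta(0))$. For small $\lambda$ they lie in $\mathcal O$, and for $\lambda=1$ the curve passes through $q$. Rounding off the corner gives the required deformation, so $\psi$ vanishes near $q$.

The second step is to approximate a given $g\in C_c^\infty(\mathcal S_>)$ in the energy norm $\|\partial_sf\|$. Choose a smooth function $\Psi$ that equals $g$ on $\mathcal H$ and equals $g/r$ near $\mathcal I$, in outgoing Kerr coordinates. We can arrange that its support in the conformal completion is a compact subset $\mathcal Z$ of $I^+(\mathcal O)$. Then $\Psi$ is the retarded solution for $j=-\Box\Psi$, and its radiation is $g$.

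This source is bounded near $\mathcal H$. Near $\mathcal I$ it is $O(r^{-3})$ and confined to a bounded range of retarded time. Its $L^2$ norm on the usual horizon-penetrating slices $t^*=\text{const}$ is therefore $O((t^*)^{-2})$. Let $j_n$ be obtained by cutting $j$ off smoothly near $r=r_++1/n$ and $r=n$. Then $j_n$ has compact support in the exterior, and
$$\int dt^*\,\|j-j_n\|_{L^2(t^*=\text{const})}\to0 .\tag{13}$$
For source-free solutions, the nondegenerate energy on later slices and the energy flux through $\mathcal H$ are bounded by a constant times the initial energy [12]. By Duhamel's principle, the square roots of both are bounded, for the solution sourced by $j-j_n$, by a constant times the integral (13). The flux through $\mathcal I$ is in turn bounded by the energy at late times. Hence $\|\partial_s(f_{j_n}-g)\|\to0$.

The third step deals with low frequencies, which the energy norm does not control. Let $\mu_t$ and $\mu_K$ be the averages over the flows of $\partial_t$ and $K$ with parameter in $[L,2L]$, and let
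$$R_L=(1-\mu_t)(1-\mu_K).$$
Every spatial point of the exterior can be reached from the laboratory in a finite time, which is bounded on compact sets. Every point of $\mathcal Z$ lies to the future of an exterior point. By compactness, all sufficiently late time translates of $\mathcal Z$, rotated through any angle, lie in $I^+(\mathcal O)$. Thus for large $L$ every $R_Lj_n$ is supported in $I^+(\mathcal O)$.

On radiation, $R_L$ is a Fourier multiplier bounded by $4\min(1,L|\omega|)\min(1,L|k|)$. Equation (9) then gives $\|DR_Lf\|\le C_L\|\partial_sf\|$, so that
$$Df_{R_Lj_n}=DR_Lf_{j_n}\to DR_Lg\qquad(n\to\infty).$$
As $L\to\infty$ the multiplier tends to $1$ almost everywhere, and $DR_Lg\to Dg$ by dominated convergence. So $Dg$ lies in the closure of the set (12). By Eq. (10), this completes the proof. The same proof applies if $D_0$ is replaced by $D_\kappa$ on $\mathcal I$.

## IV. The Unruh Vacuum in Terms of the Emitted Radiation

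The Unruh vacuum is defined by conditions in the past, whereas the radiation that Alice controls is specified in the future. To relate the two, let $f^-$ be the data of the retarded minus advanced solution on the past horizon and past null infinity. Its future data are $f$. Expanding in frequency and orthonormal spheroidal harmonics, the Unruh vacuum [16] is given by
$$N[j]=\frac1\pi\sum_{\ell m}\int_0^\infty d\omega\,\Big[k\coth\frac{\pi k}{\kappa}\,|\hat f^-_{\mathcal H}|^2+\omega\,|\hat f^-_{\mathcal I}|^2\Big].\tag{14}$$
By Eq. (9), the same expression with $f$ in place of $f^-$ equals $\|x\|^2$.

We use the following result of [13]. The scattering map between $f^-$ and $f$ is a bounded isomorphism in the energy norm $\|\partial_sf\|$, and it acts on each mode through the usual reflection and transmission amplitudes.

Let $S$ be the matrix that takes $(|k|^{1/2}\hat f_{\mathcal H},\,\omega^{1/2}\hat f_{\mathcal I})$ to the corresponding past amplitudes. Conservation of Klein-Gordon flux gives $S\in U(2)$ for $k>0$, and $S\in U(1,1)$ for the superradiant modes $k<0$. The greybody factor $\gamma$ has the sign of $k$. In both cases
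$$|S_{11}|^2=|S_{22}|^2=1-\gamma,\qquad |S_{12}|^2=|S_{21}|^2=|\gamma|,\qquad|\det S|=1 .$$
Equation (14) now becomes
$$N[j]=\langle x,Ax\rangle,\qquad A=Y^\dagger Y,\qquad Y=GSG^{-1},\qquad G=\operatorname{diag}\Big(\frac{d_\kappa(k)}{|k|^{1/2}},\frac{d_0(\omega)}{\omega^{1/2}}\Big).\tag{15}$$

With $c=\coth(\pi|k|/\kappa)$, we find $\det A=1$ and
$$A_{11}=1-\gamma+\frac{|\gamma|}{c},\qquad A_{22}=1-\gamma+c|\gamma|=1+\frac{2\gamma}{e^{2\pi k/\kappa}-1}.\tag{16}$$
Thus $\operatorname{tr}A-2=|\gamma|(c\mp1)^2/c$, with the upper sign for $k>0$. Writing the eigenvalues of $A$ as $e^{\pm\chi_{\omega\ell m}}$, we obtain for either sign of $k$
$$\sinh^2\frac{\chi_{\omega\ell m}}2=\frac{\gamma_{\omega\ell m}}{e^{4\pi k/\kappa}-1}.\tag{17}$$
So $\|A\|=\|A^{-1}\|=e^\chi$, with $\chi$ as in Eq. (5).

The denominator in Eq. (17) vanishes at $k=0$, and there are infinitely many modes, so we must check that $\chi$ is finite. We will show that, uniformly in $\ell$ and $m$,
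$$\sinh^2(\chi_{\omega\ell m}/2)\le C\min(1,M\omega).\tag{18}$$

Suppose first that $m\Omega\ne0$. The energy transmitted from infinity to the horizon, per unit incident energy, is $|\gamma k|/\omega$. In the opposite direction it is $|\gamma|\omega/|k|$. Boundedness of the scattering map therefore gives
$$|\gamma|\le C\min(|k|/\omega,\ \omega/|k|).$$
If $|k|\ge|\Omega|/2$, the denominator of Eq. (17) is bounded away from zero and Eq. (18) follows. If $|k|<|\Omega|/2$, then $\omega>|\Omega|/2$ and $|\gamma|\le2C|k|/|\Omega|$, which again gives Eq. (18).

If $m\Omega=0$, then $k=\omega$ and $\gamma\le1$. It suffices to show that $\gamma\le C\omega^2$ at small $\omega$, uniformly in $\ell$ and $m$. With primes denoting derivatives in the tortoise coordinate $r_*$, the radial equation is $u''=(U-\omega^2)u$, where [12]
$$U=\frac{\Lambda\Delta}{(r^2+a^2)^2}+\frac{\Delta\,[a^2\Delta+2Mr(r^2-a^2)]}{(r^2+a^2)^4},\qquad \Delta=r^2-2Mr+a^2,$$
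and the separation constant satisfies $\Lambda\ge0$. Both radial functions in $U$ are positive. They are increasing and convex in $r_*$ near the horizon, and decreasing and convex near infinity. We can therefore fix $r_1<r_2$, independent of $\Lambda$, such that $U$ is monotone and convex on each side of $[r_1,r_2]$. For small $\omega$ we also have $U>\omega^2$ on $[r_1,r_2]$.

Let $u_{\mathcal H}\sim e^{-i\omega r_*}$ at the horizon and $u_{\mathcal I}\sim e^{i\omega r_*}$ at infinity. Their Wronskian $\mathcal W$ determines $\gamma=4\omega^2/|\mathcal W|^2$. We bound $\mathcal W$ by a monotonicity argument of a type familiar for Bessel functions [17]. The function $w=|u_{\mathcal H}|^2$ obeys $w'''=4(U-\omega^2)w'+2U'w$, and hence
$$\Big[\tfrac12w''^2+2(\omega^2-U)w'^2-2U'ww'\Big]'=-4U'w'^2-2U''ww' .$$
Near the horizon $w\simeq1+U/[2(\omega^2+\kappa^2)]$, so $w'>0$ there and the bracket tends to zero. For $r\le r_1$ the bracket is then negative and decreasing for as long as $w'>0$. At a zero of $w'$ it would be nonnegative, so there is no such zero.

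Thus $|u_{\mathcal H}|\ge1$ and $|u_{\mathcal H}|'\ge0$ at $r_1$. Starting from infinity, where $|u_{\mathcal I}|^2\simeq1+U/(2\omega^2)$, the same argument gives $|u_{\mathcal I}|\ge1$ and $|u_{\mathcal I}|'\le0$ at $r_2$. On $[r_1,r_2]$ we have $|u_{\mathcal H}|''\ge(U-\omega^2)|u_{\mathcal H}|$. Evaluating the Wronskian at $r_2$ therefore yields
$$|\mathcal W|\ge|u_{\mathcal H}|'\,|u_{\mathcal I}|-|u_{\mathcal H}|\,|u_{\mathcal I}|'\ge\int_{r_1}^{r_2}(U-\omega^2)\,dr_* .\tag{19}$$
At small $\omega$ this has a positive lower bound independent of $\Lambda$, which proves Eq. (18).

For Schwarzschild spacetime the argument gives an explicit constant. Set $M=1$. The second derivatives of the two terms of $U$ have the signs of $3r^2-20r+30$ and $6r^2-35r+48$, so we may take $r_1=2.05$ and $r_2=6$. On this interval $U>1/256$, $\int U\,dr_*>0.21$ and $\int dr_*<12.8$.

For $\omega\le1/16$, Eq. (19) gives $|\mathcal W|\ge0.16$. Since $z^2/(e^z-1)<0.65$ for $z>0$, the right side of Eq. (17) is then below $0.041$. For $\omega>1/16$ it is below $1/(e^\pi-1)<1/22$. Hence
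$$\cosh\chi\le12/11\qquad(a=0).\tag{20}$$

## V. Minimizing the Decoherence Outside a Kerr Black Hole

We begin with the simplest case, the Hartle-Hawking vacuum for $a=0$. Both terms of Eq. (14) then carry the weight $\omega\coth(\pi\omega/\kappa)$. Since $S$ is unitary, $N[j]=\|D_\kappa f_{\mathcal H}\|^2+\|D_\kappa f_{\mathcal I}\|^2$. Equations (8) and (12) give the closed formula
$$N_{\min}^{\rm HH}=\|PD_\kappa f_{\mathcal H}\|^2+\|PD_\kappa f_{\mathcal I}\|^2 .\tag{21}$$
In this state the horizon continuation of [5] is exactly optimal, provided that the same continuation, in the variable $V=e^{\kappa s}$, is applied at null infinity.

In the Unruh vacuum, Eqs. (8), (12) and (15) and the boundedness of $A$ give
$$N_{\min}=\inf\{\langle y,Ay\rangle:\ Py=p\}.\tag{22}$$
On the range of $P$, the operator $B=PA^{-1}P$ satisfies $e^{-\chi}\le B\le e^{\chi}$, so it is invertible. Define
$$y_{\rm opt}=A^{-1}B^{-1}p .\tag{23}$$
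Then $Py_{\rm opt}=p$ and $QAy_{\rm opt}=0$. For any $z$ in the range of $Q$, it follows that
$$\langle y_{\rm opt}+z,\,A(y_{\rm opt}+z)\rangle=\langle p,B^{-1}p\rangle+\langle z,Az\rangle .$$
This proves Eq. (4) and shows that $y_{\rm opt}$ is the unique minimizer. Alice should therefore emit radiation whose half derivative approximates $y_{\rm opt}$. The result depends on her earlier protocol only through $p$, and not on the recombination that we appended in Sec. II.

Since $\|1-B\operatorname{sech}\chi\|\le\tanh\chi<1$, we can write the minimum as a geometrically convergent series,
$$N_{\min}=\operatorname{sech}\chi\sum_{n=0}^\infty\big\langle p,\,(1-B\operatorname{sech}\chi)^n\,p\big\rangle .\tag{24}$$
For Schwarzschild spacetime, $\tanh\chi<0.4$ by Eq. (20).

We now turn to the bounds (6). The first pair follows from the bounds on $B$. For the last, let $v$ be any vector in the range of $P$. Since $\langle v,p\rangle=\langle v,y_{\rm opt}\rangle$, the Cauchy-Schwarz inequality gives
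$$\langle v,p\rangle^2\le\langle v,A^{-1}v\rangle\,N_{\min}.\tag{25}$$
Take $v$ to be the horizon component of $p$. Because $\det A=1$, Eq. (16) gives $(A^{-1})_{11}=A_{22}\le1+2\bar n$. Hence $N_{\min}\ge N_{\mathcal H}/(1+2\bar n)$.

To see that the constants are sharp, note that any point of $\mathcal H\cup\mathcal I$ belongs to $\mathcal S_>$ if $t_c$ is early enough, and does not if $t_c$ is late enough. Letting $t_c\to-\infty$ in Eq. (12) shows that the vectors $x$ produced by experiments in the laboratory are dense in all of $L^2$. Now fix an experiment and let $t_c\to+\infty$. Then $Q\to0$ strongly, so $p\to x$, and completing the square in Eq. (22) gives
$$0\le\langle x,Ax\rangle-N_{\min}\le e^\chi\|QAx\|^2\to0 .$$
The ratio $N_{\min}/\|p\|^2$ thus comes arbitrarily close to both ends of the spectrum of $A$. Likewise, $N_{\min}/N_{\mathcal H}$ comes arbitrarily close to
$$\inf_x\frac{\langle x,Ax\rangle}{\|x_{\mathcal H}\|^2}=\frac1{\sup\,(A^{-1})_{11}}=\frac1{1+2\bar n}<1 .$$

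We can also say how well the protocol of [5] performs. Its natural extension is to apply Eq. (11) on both $\mathcal H$ and $\mathcal I$, with $V$ the affine parameter of each. This amounts to choosing $y=p$, and it produces $N_1=\langle p,Ap\rangle$ quanta.

Since $A+A^{-1}\le2\cosh\chi$, the inequality of arithmetic and geometric means gives Kantorovich's bound $\langle p,Ap\rangle\langle p,A^{-1}p\rangle\le\cosh^2\!\chi\,\|p\|^4$. Taking $v=p$ in Eq. (25), we obtain
$$\frac{N_1}{\cosh^2\chi}\le\frac{\|p\|^4}{\langle p,A^{-1}p\rangle}\le N_{\min}\le N_1 .\tag{26}$$
The extended protocol is thus optimal up to a correction of second order in $\chi$. For Schwarzschild spacetime, $N_1\le1.2\,N_{\min}$ for every experiment, however fast.

It is not, however, exactly optimal for all experiments. Consider a static laboratory, and suppose that it were. Then $QAp=0$ for a dense set of $p$, so $A$ commutes with $P$. By time translation invariance, this holds for every $t_c$.

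Let $\sigma$ be the function on $\mathcal H\cup\mathcal I$ that assigns to each point the time $t_c$ whose cut passes through it. The projections $P$ form the spectral family of $\sigma$, so $A$ commutes with $e^{i\nu\sigma}$. This unitary shifts the frequency $\omega$ by $\nu$. The norm of $A-1$ on any frequency interval therefore equals its norm on an interval of the same length centered at $\omega=0$. By Eq. (18) that norm tends to zero with the length. We would conclude that $A=1$, contradicting Eq. (17).

As an example, we return to a superposition held open for a long time in a static laboratory. Set $t_c=0$, fix $j_0\in C_c^\infty(\mathcal O)$, and let
$$j(t)=\int_t^{t+T}j_0(t')\,dt' .$$
This describes a superposition that is opened near $t=-T$ and is still being held at $t_c$, with static source $\int j_0\,dt$. Let $F=\sum_mF_m$ be the azimuthal decomposition on $\mathcal H$ of the field of that static source.

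The vector $x$ is the convolution in time of $Df_{j_0}$ with the indicator function $1_T$ of $[-T,0]$. By the decay quoted in Sec. III, the Fourier transform of $Df_{j_0}$ is continuous at $\omega=0$, as a function with values in $L^2$ of the sphere. Its value $x_*$ there vanishes on $\mathcal I$ and equals $\sum_md_\kappa(-m\Omega)F_m$ on $\mathcal H$.

Since $|\hat1_T|^2/(2\pi T)$ is the Fejér kernel, $\|x-1_Tx_*\|^2=o(T)$. The same holds with $p$ in place of $x$, because the cuts occupy a bounded range of time. The spectrum of $p$ thus concentrates at $\omega=0$, where $A\to1$ uniformly by Eq. (18). The two bounds adjacent to $N_{\min}$ in Eq. (26) then agree to leading order, and
$$N_{\min}=T\sum_m m\Omega\coth\Big(\frac{\pi m\Omega}{\kappa}\Big)\int|F_m|^2\,dA+o(T).\tag{27}$$
The coefficient is read as $\kappa/\pi$ when $m\Omega=0$.

The same argument shows that $\langle x,Ax\rangle$, the value for the uninterrupted experiment, has the same leading term. The linear growth found in [1–3] therefore cannot be reduced by any operation that Alice begins at $t_c$.

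## VI. Discussion

In the Hartle-Hawking vacuum, Eq. (21) says exactly when decoherence becomes irreversible. The density $(D_\kappa f)^2$ is nonnegative, depends only on the past of each generator, and is added to $N_{\min}$ as the cut sweeps over it. For a static field on the horizon this density is $\kappa f^2/\pi$, which is the origin of the linear growth.

In the Unruh vacuum, the horizon and null infinity are correlated, because the potential barrier divides the thermal radiation from the black hole between them. The off-diagonal entries of $A$ describe this correlation. Alice can exploit it by sending radiation to infinity that partly compensates for radiation sent into the black hole. This is how $N_{\min}$ can fall below $N_{\mathcal H}$, and it explains why the largest gain is set by the Hawking occupation number. The effect disappears at leading order in Eq. (27), in agreement with the adiabatic argument of [5].

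For a scalar field the effect is modest. The low-frequency approximation $\gamma\approx16M^2\omega^2$ for $\ell=0$ [18] suggests that $\cosh^2\chi\approx1.02$ in Schwarzschild spacetime. This figure is only an estimate; the bound we have proved is Eq. (20).

Two limitations remain. First, $N_{\min}$ is an infimum. The argument of Sec. III does not bound the strength or duration of the sources needed to approach it, and we expect both to be large for a small or distant laboratory. If Alice has fewer resources, for instance if she can only move the particle, Eq. (4) remains a lower bound on $N$.

Second, we have treated only the scalar field. The proof of Eq. (8) and the algebra leading to Eq. (17) apply to other free bosonic fields. For electromagnetism and gravity, however, Sec. III would have to be redone with conserved sources. That extension would be of most interest for rapidly rotating black holes, where gravitational superradiance is strong and Eq. (17) indicates corrections of order one.

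## Data Availability

All results are analytic, and no data or code underlie them.
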